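# Markov Policies for Goal Problems: How to Forget the Last Visit and Keep Coming Back

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent that must reach a goal infinitely often has to make its trips ever safer without postponing them forever. A Markov policy must do so knowing only the current state and the time. Hill proved in 1979 that Markov policies are near-optimal for this task on finite state spaces. On countable state spaces they can fail if there are infinitely many goal states, and the case of one or finitely many goal states has remained open. We settle this case. Every countable Markov decision process with finitely many goal states has a deterministic Markov policy that is ε-optimal from all initial states at once. We then show that, for every initial distribution, deterministic Markov policies are near-optimal for every bounded Borel function of the set of states visited infinitely often. The proofs steer the runs until they resemble those of a stationary reference player, with a bound on the discrepancy that is known before the reference player is chosen.

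## 1 Introduction

In a task without a deadline, an agent may have to reach a goal again and again, at some risk each time. For instance, a patrol vehicle must keep returning to its base, and the safer routes take longer. An agent that counts its returns can accept a risk of $\varepsilon2^{-j}$ on the $j$-th trip. A *Markov policy* sees only the current state and the time. It cannot tell an overdue run, which should head for the goal, from a run that has just been there and should not take the same risk again.

Hill (1979) proved that Markov policies are nevertheless near-optimal on finite state spaces, and left the countable case open (see also Hill, 1999). Kiefer et al. (2019) gave a counterexample with infinitely many goal states, and proved that one extra bit of memory always suffices. Whether the bit is needed for a single goal state, or for finitely many, is the one entry marked open in the table of results of Kiefer et al. (2025).

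We show that the bit is not needed. The policy that we construct is deterministic and is $\varepsilon$-optimal from every initial state. The action sets are arbitrary, and the result covers the lim sup of any nonnegative utility that vanishes at infinity.

We then go beyond goal problems. For a given initial distribution, deterministic Markov policies are $\varepsilon$-optimal for *every* bounded Borel payoff that depends only on the set of states visited infinitely often. Such a payoff may require infinitely many states to recur and forbid infinitely many others from recurring.

Our approach has a parallel in the identity concealment games of Karabag et al. (2021). There, a player stays within a known Kullback–Leibler (KL) divergence of a stationary *average player*, so events that are rare for the average player remain rare for it. Here, the concealed identity is the time of the last visit to the goal. We first fix how long the runs are steered, which bounds the divergence. Only then do we choose the average player and decide how long to imitate it.

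## 2 Related Work

Goal problems go back to the gambling theory of Dubins and Savage (1965). Ornstein (1969) showed that stationary policies are uniformly near-optimal for reaching a goal once in a countable model. They do not suffice for reaching it infinitely often (see Section 7). Hill and Pestien (1987) identified a broad class of payoffs, including lim inf payoffs, for which Markov policies suffice in countable models. For finite state spaces, they also treated payoffs that are invariant under shifts and permutations of time. Sonin (1991) related the sufficiency of Markov policies to the asymptotics of nonhomogeneous Markov chains. We, on the other hand, allow a countable state space and any bounded Borel function of the recurring set.

The closest results are those of Kiefer et al. (2019, 2025). Their upper bound uses a clock and one bit, which records whether the goal has been seen in the current phase. Our policies use only the clock. Kiefer et al. (2021) showed that stationary policies suffice for transience, the objective that no state recurs. This is one particular function of the recurring set.

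Karabag et al. (2021) use their divergence bound for offline learning in finite games, and do not consider goal problems. We borrow the term *average player*, and Lemma 1 resembles their transfer of rare events under a distribution shift that is bounded in advance. In our setting the likelihood ratio itself is bounded, which is a stronger condition. Our tools are adaptations of classical ones: the last-visit decomposition of renewal theory, Ornstein's device of keeping a policy only where it is nearly optimal, and the end components of de Alfaro (1997).

## 3 Preliminaries

This section fixes notation and recalls three standard facts.

### 3.1 Markov Decision Processes

A *Markov decision process* (MDP) $\mathcal M$ has a countable state set $\mathcal S$, a nonempty action set $\mathcal A(s)$ for each state $s$, and a distribution $P(s,a,\cdot)$ on $\mathcal S$ for each $a\in\mathcal A(s)$. A *policy* maps each history $s_0a_0\ldots s_t$ to a countably supported distribution on $\mathcal A(s_t)$. It is *Markov* if it depends only on $(s_t,t)$, and *stationary* if it depends only on $s_t$. It is *deterministic* if it never randomizes.

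We write $\Pr^\pi_\mu$ and $\mathbb E^\pi_\mu$ for policy $\pi$ and initial distribution $\mu$, and use a state as the subscript when $\mu$ is a point mass. For bounded $V:\mathcal S\to\mathbb R$, let $\mu(V)=\sum_s\mu(s)V(s)$ and $PV(s,a)=\sum_yP(s,a,y)V(y)$.

For a state $g$, let $\tau=\inf\{t\ge0:s_t=g\}$ and $\tau^+=\inf\{t\ge1:s_t=g\}$. The state $g$ is *returnable* if $\sup_\pi\Pr^\pi_g(\tau^+<\infty)=1$. If $g$ is not returnable, then the number of visits to $g$ has a geometric tail under every policy, so it is almost surely finite.

### 3.2 Recurrence Payoffs

Let $\mathrm{Inf}\subseteq\mathcal S$ be the set of states that a run visits infinitely often. A *recurrence payoff* is a Borel function $c:2^{\mathcal S}\to[0,1]$, where $2^{\mathcal S}$ has the product topology. Its *value* is $V(s)=\sup_\pi\mathbb E^\pi_s[c(\mathrm{Inf})]$. The optimal payoff from $\mu$ is $\mu(V)$, and a policy is *$\eta$-optimal from $\mu$* if it achieves at least $\mu(V)-\eta$.

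**(F1)** Since $\mathrm{Inf}$ does not depend on any finite prefix, $V(s)=\sup_aPV(s,a)$. Hence, under every policy, $V(s_t)$ is a bounded supermartingale with an almost sure limit $V_\infty$.

**(F2)** Under every policy, $V_\infty\ge c(\mathrm{Inf})$ almost surely. Indeed, $V(s_t)$ is at least the conditional expectation of $c(\mathrm{Inf})$ given the history, which converges to $c(\mathrm{Inf})$ by Lévy's theorem. Thus, if $\pi$ is $\eta$-optimal from $\mu$, then
$$\mathbb E^\pi_\mu[V_\infty-c(\mathrm{Inf})]\le\eta\qquad\text{and}\qquad\mathbb E^\pi_\mu V(s_\zeta)\ge\mu(V)-\eta$$
for every bounded stopping time $\zeta$.

**(F3)** For every bounded $\psi:\mathcal S\to\mathbb R$, horizon $T$ and $\eta>0$, backward induction gives a deterministic Markov policy $\rho$ such that $\mathbb E^\rho_\mu\psi(s_T)\ge\mathbb E^\pi_\mu\psi(s_T)-\eta$ for all $\pi$ and $\mu$.

## 4 Problem Statement

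We first state the goal problem.

**Problem 1.** Given an MDP, a finite set $G\subseteq\mathcal S$ and $\varepsilon>0$, determine whether some Markov policy is $\varepsilon$-optimal for the probability of visiting $G$ infinitely often.

Since $G$ is finite, this event is $\{\mathrm{Inf}\cap G\ne\emptyset\}$. This suggests a more general question.

**Problem 2.** Given an MDP, a recurrence payoff, an initial distribution and $\varepsilon>0$, determine whether some Markov policy is $\varepsilon$-optimal.

**Remark 1.** For infinite $G$, visiting $G$ infinitely often is not a function of $\mathrm{Inf}$, because a run can visit each goal state just once. The counterexample of Kiefer et al. (2019) therefore does not apply to Problem 2.

### 4.1 Excursions and Identity Concealment

Fix a state $g$ and a stationary policy $\sigma$, which acts as the average player. An *excursion* is the part of a run from one visit to $g$ until the next. It is infinite if there is no next visit. Let $Q$ be the law of the first excursion from $g$ under $\sigma$. Let $Q_a$ be the law of the excursion in progress at time $a$, that is, the one that starts at the last visit to $g$ in $[0,a]$.

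Lemma 1 shows that the excursion in progress resembles a fresh excursion, with a bound that does not depend on $\sigma$.

**Lemma 1.** *If $0\le a<n$, then $Q_a(E)\le nQ(E)$ for every measurable set $E$ of excursions. In particular, $KL(Q_a\|Q)\le\log n$.*

*Proof.* For each $t\le a$, the probability that an excursion starts at time $t$ and lies in $E$ is at most $Q(E)$, by the Markov property. There are at most $n$ values of $t$. ∎

The data processing argument of Karabag et al. (2021) turns the KL bound into $Q_a(E)\le\log(2n)/\log(1/Q(E))$. This would also suffice below, with different constants. What matters is that $n$ can be fixed before $\sigma$.

## 5 Markov Policies for Finitely Many Goals

In this section, we solve Problem 1, which is the case $u=\mathbf 1_G$ of the following proposition. For finite $\mathcal S$, the proposition recovers Hill's theorem.

**Proposition 1.** *Let $u:\mathcal S\to[0,1]$ be such that $\{s:u(s)\ge x\}$ is finite for every $x>0$. For every $\varepsilon>0$, there is a deterministic Markov policy $\rho$ such that, for all $s\in\mathcal S$,*
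$$\mathbb E^\rho_s\Big[\limsup_{t\to\infty}u(s_t)\Big]\ \ge\ \sup_\pi\,\mathbb E^\pi_s\Big[\limsup_{t\to\infty}u(s_t)\Big]-\varepsilon .$$

The policy is a concatenation of finite blocks, which we build through four lemmas. In all of them, $V$ is the value of a recurrence payoff. Lemmas 2 and 4 are proved in the appendix.

Lemma 2, a special case of Ornstein's theorem, supplies the average player.

**Lemma 2.** *If $g$ is returnable and $r>0$, then some deterministic stationary policy $\sigma$ satisfies $\Pr^\sigma_g(\tau^+=\infty)\le r$.*

A safer average player may be much slower, so a long horizon seems to expose the runs to many risky excursions. Lemma 3 avoids this by taking the horizon to be a quantile of the return time. The excursion in progress then almost always finishes, while the expected number of further excursions is bounded independently of the average player.

**Lemma 3.** *Let $g$ be returnable, $n\ge1$ and $\eta\in(0,1)$. There are a deterministic stationary policy $\sigma$ and an integer $L\ge1$ such that, for all $0\le a<n$,*
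$$\Pr\nolimits^\sigma_g(s_t\ne g\text{ for all }a<t\le a+L)\le\eta,\tag{1}$$
$$\mathbb E^\sigma_gV(s_{a+L})\ge V(g)-\eta.\tag{2}$$

*Proof.* Let $q=\eta/n$ and $r=\eta q/n<q$. Take $\sigma$ from Lemma 2. Let $L\ge1$ be the least integer with $\Pr^\sigma_g(\tau^+>L)\le q$, which exists since $r<q$. By minimality, $\Pr^\sigma_g(\tau^+\ge L)>q$.

On the event in (1), the excursion in progress at time $a$ is longer than $L$. By Lemma 1, this has probability at most $nq=\eta$.

For (2), consider an interval $I$ of $L$ consecutive times. If an excursion of length at least $L$ starts at $t\in I$, then $t$ is the last visit to $g$ in $I$. These events are disjoint for different $t$, so
$$q\sum_{t\in I}\Pr\nolimits^\sigma_g(s_t=g)\le1 .$$
Since $a+L\le nL$, the expected number of visits to $g$ before time $a+L$ is at most $n/q$. Each visit starts an infinite excursion with probability at most $r$. Thus, with probability at least $1-rn/q=1-\eta$, the run visits $g$ at some time $t\ge a+L$.

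By (F1) and optional stopping, $V(y)\ge V(g)\Pr^\sigma_y(\tau<\infty)$ for every $y$. Taking $y=s_{a+L}$ gives $\mathbb E^\sigma_gV(s_{a+L})\ge(1-\eta)V(g)$, which implies (2). ∎

The average player may act badly at states that its own runs rarely reach. Lemma 4 repairs a policy so that it nearly preserves the value from every state, and leaves it almost unchanged on runs where it already does so.

**Lemma 4.** *Let $\rho$ be a deterministic Markov policy, $T\ge1$ and $\theta>0$. There is a deterministic Markov policy $\rho'$ such that, for every state $y$:*

1. *$\mathbb E^{\rho'}_yV(s_T)\ge V(y)-2\theta$.*
2. *For every event $E$ determined by $s_0,\ldots,s_T$,*
$$\Pr\nolimits^{\rho'}_y(E)\le\Pr\nolimits^\rho_y(E)+\frac{V(y)-\mathbb E^\rho_yV(s_T)}{\theta}.$$

Lemma 5 constructs one block. Suppose that the payoff level $x$ can be earned only by visiting $g$ infinitely often. The block sends to $g$ nearly all runs whose current value is not close to some other payoff level.

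**Lemma 5.** *Let $c$ be a recurrence payoff with finite range and value $V$, and let $\mathcal V$ be its range together with $0$. Let $g$ be returnable, and let $x\in\mathcal V\setminus\{0\}$ be such that $c(C)=x$ implies $g\in C$. For $\delta\in(0,1]$, define*
$$D=\{y\in\mathcal S:\ |V(y)-x'|\ge\delta\text{ for all }x'\in\mathcal V\setminus\{x\}\}.$$
*For every distribution $\mu$ and $\eta\in(0,1]$, there are times $T_0<T$ and a deterministic Markov policy $\rho$ such that:*

1. *$\mathbb E^\rho_yV(s_T)\ge V(y)-\eta$ for every state $y$.*
2. *The event $\mathrm{Miss}=\{s_{T_0}\in D,\text{ and }s_t\ne g\text{ for all }T_0<t\le T\}$ satisfies $\Pr^\rho_\mu(\mathrm{Miss})\le\eta$.*

Algorithm 1 gives the construction. The order of Lines 1 and 2 is essential.

> **Algorithm 1: One block**, with $\alpha=\eta^2/27$.
> 1. Take a policy $\pi$ that is $\alpha\delta$-optimal from $\mu$, and a time $T_0$ with $\Pr^\pi_\mu(\tau>T_0,\ s_{T_0}\in D)\le2\alpha$.
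> 2. Take $\sigma$ and $L$ from Lemma 3, with $n=T_0+1$ and tolerance $\alpha^2$. Set $T=T_0+L$.
> 3. Repair $\sigma$ by Lemma 4, with horizon $L$ and $\theta=\alpha$, to obtain $\sigma'$.
> 4. Define $\psi(y)=\mathbb E^{\sigma'}_yV(s_L)-\mathbf 1_D(y)\Pr^{\sigma'}_y(\tau^+>L)$. Take $\rho_0$ from (F3) for $\psi$, horizon $T_0$ and tolerance $\alpha$.
> 5. Let $\rho_1$ follow $\rho_0$ for $T_0$ steps and then $\sigma'$ for $L$ steps.
> 6. Repair $\rho_1$ by Lemma 4, with horizon $T$ and $\theta=\eta/2$, and output the result $\rho$.

*Proof of Lemma 5.* We first show that Line 1 is possible. We then show that a history-dependent policy achieves a large expectation of $\psi$, and transfer this to the Markov policy.

By (F2) and Markov's inequality, $V_\infty-c(\mathrm{Inf})<\delta$ with probability at least $1-\alpha$ under $\pi$. On this event there are two cases. If $c(\mathrm{Inf})=x$, then $\tau<\infty$. Otherwise, $c(\mathrm{Inf})\in\mathcal V\setminus\{x\}$ and $s_t\notin D$ for all large $t$. Hence, every sufficiently large $T_0$ satisfies Line 1.

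Let $\hat\pi$ follow $\pi$ until the first visit to $g$, and $\sigma$ from then on. This policy needs to remember whether $g$ has been visited. For $a\le T_0$, (F1) and (2) give
$$V(g)\ \ge\ \mathbb E^\sigma_gV(s_a)\ \ge\ \mathbb E^\sigma_gV(s_{a+L})\ \ge\ V(g)-\alpha^2.\tag{3}$$
Conditioning on $\tau$, and using (3) and (F2), we obtain
$$\mathbb E^{\hat\pi}_\mu V(s_{T_0})\ge\mathbb E^\pi_\mu V(s_{\tau\wedge T_0})-\alpha^2\ge\mu(V)-2\alpha .$$
By the first part of Lemma 4, the first term of $\psi(s_{T_0})$ therefore has expectation at least $\mu(V)-4\alpha$ under $\hat\pi$.

We next bound the subtracted term of $\psi(s_{T_0})$. Runs with $\tau>T_0$ contribute at most $2\alpha$, by Line 1. Given $\tau=T_0-a$ with $0\le a\le T_0$, the state $s_{T_0}$ is distributed as $s_a$ under $\Pr^\sigma_g$. By the second part of Lemma 4, (1) and (3),
$$\mathbb E^\sigma_g\Big[\Pr\nolimits^{\sigma'}_{s_a}(\tau^+>L)\Big]\le\alpha^2+\frac{\mathbb E^\sigma_gV(s_a)-\mathbb E^\sigma_gV(s_{a+L})}{\alpha}\le2\alpha .$$
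Thus, $\mathbb E^{\hat\pi}_\mu\psi(s_{T_0})\ge\mu(V)-8\alpha$.

This expectation depends only on the law of $s_{T_0}$, so the memory of $\hat\pi$ can be discarded. By (F3),
$$\mathbb E^{\rho_1}_\mu V(s_T)-\Pr\nolimits^{\rho_1}_\mu(\mathrm{Miss})=\mathbb E^{\rho_0}_\mu\psi(s_{T_0})\ge\mu(V)-9\alpha .$$
Since $\mathbb E^{\rho_1}_\mu V(s_T)\le\mu(V)$, both $\Pr^{\rho_1}_\mu(\mathrm{Miss})$ and $\mu(V)-\mathbb E^{\rho_1}_\mu V(s_T)$ are at most $9\alpha$. The repair in Line 6 gives the first claim. It also gives $\Pr^\rho_\mu(\mathrm{Miss})\le9\alpha+18\alpha/\eta\le\eta$. ∎

With several goals, a run could miss the block of each goal by appearing to pursue another. We prevent this by giving the goals slightly different payoffs. The limit of the value then identifies the goal that a run pursues.

*Proof of Proposition 1.* Assume $\varepsilon<1$. By the hypothesis on $u$, the quantity $\limsup_tu(s_t)$ is the maximum of $u$ on $\mathrm{Inf}$, or $0$ if $\mathrm{Inf}$ is empty.

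Let $G$ be the finite set of returnable states with $u(g)\ge\varepsilon/2$. Choose distinct numbers $c_g\in(u(g)-\varepsilon/2,\,u(g)]$ for $g\in G$. Define $c(C)=\max\{c_g:g\in G\cap C\}$, with $\max\emptyset=0$. Under every policy, almost surely,
$$c(\mathrm{Inf})\le\limsup_tu(s_t)\le c(\mathrm{Inf})+\varepsilon/2.\tag{4}$$
If $G$ is empty, then every policy is $\varepsilon$-optimal. Otherwise, let $V$ be the value of $c$ and let $\mathcal V=\{0\}\cup\{c_g:g\in G\}$.

Let $\mu_1$ be a distribution with full support, and let $g_1,g_2,\ldots$ list every element of $G$ infinitely often. Construct block $j$ by Lemma 5 with
$$g=g_j,\qquad x=c_{g_j},\qquad\delta=1/j,\qquad\eta=\varepsilon2^{-j-1},\qquad\mu=\mu_j,$$
where $\mu_j$ is the law of the state after the first $j-1$ blocks, starting from $\mu_1$. The concatenation $\rho$ of the blocks is deterministic and Markov. The first part of Lemma 5 and bounded convergence give
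$$\mathbb E^\rho_sV_\infty\ge V(s)-\varepsilon/2\qquad\text{for every }s.\tag{5}$$

By the Borel–Cantelli lemma, $\Pr^\rho_{\mu_1}$-almost surely only finitely many blocks have a miss. Since $\mu_1$ has full support, the same holds from every initial state. If $V_\infty\notin\mathcal V\setminus\{c_g\}$, then $s_{T_0}\in D$ in every sufficiently late block devoted to $g$. Hence, almost surely, for all $g\in G$,
$$V_\infty\notin\mathcal V\setminus\{c_g\}\quad\Longrightarrow\quad g\in\mathrm{Inf}.\tag{6}$$

This implies $c(\mathrm{Inf})\ge V_\infty$. The inequality is trivial if $V_\infty=0$. If $V_\infty=c_g$, then $g\in\mathrm{Inf}$. If $V_\infty\notin\mathcal V$, then $G\subseteq\mathrm{Inf}$, so $c(\mathrm{Inf})=\max\mathcal V\ge V_\infty$. Combining this with (4) and (5) proves the proposition. ∎

## 6 Markov Policies for All Recurrence Payoffs

In this section, we solve Problem 2. By rescaling, the result holds for every bounded Borel function of $\mathrm{Inf}$.

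**Proposition 2.** *For every recurrence payoff $f$, initial distribution $\mu$ and $\varepsilon>0$, there is a deterministic Markov policy $\rho$ such that*
$$\mathbb E^\rho_\mu f(\mathrm{Inf})\ge\sup_\pi\mathbb E^\pi_\mu f(\mathrm{Inf})-\varepsilon .$$

There are two new difficulties. The set $\mathrm{Inf}$ can take uncountably many values, and an additional recurring state can lower the payoff. Two lemmas, proved in the appendix, reduce the problem to finitely many disjoint candidates for $\mathrm{Inf}$.

Call $C\subseteq\mathcal S$ a *component* if, for all $y,z\in C$ and every finite $B\subseteq\mathcal S\setminus C$,
$$\sup_\pi\Pr\nolimits^\pi_y(\text{the run reaches }z\text{ at a time }t\ge1\text{ without first visiting }B)=1 .$$
The empty set is a component. Lemma 6 shows that components are exactly the recurring sets that need to be considered.

**Lemma 6.** *Under every policy, $\mathrm{Inf}$ is almost surely a component. Conversely, if $C$ is a component, $y\in C$, and $B\subseteq\mathcal S\setminus C$ is finite, then*
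$$\sup_\pi\Pr\nolimits^\pi_y(\mathrm{Inf}=C\text{ and }B\text{ is never visited})=1 .$$

When two components overlap, the agent can move to the better one. Lemma 7 uses this to select finitely many.

**Lemma 7.** *There are a finite family $\mathcal C$ of pairwise disjoint components and distinct numbers $c_C\in(0,f(C)]$, $C\in\mathcal C$, with the following property. Let $c(C)=c_C$ for $C\in\mathcal C$ and $c(C)=0$ otherwise, and let $V$ be the value of $c$. Then:*

1. *$\mu(V)\ge\sup_\pi\mathbb E^\pi_\mu f(\mathrm{Inf})-\varepsilon/2$.*
2. *$V(g)=c_C$ whenever $g\in C\in\mathcal C$.*

The proof of Proposition 2 alternates between two kinds of blocks. The first kind prepares the runs to avoid one more unwanted state forever. The second kind, from Lemma 5, brings them to a wanted state.

*Proof of Proposition 2.* Assume $\varepsilon<1$. Take $\mathcal C$, $c$ and $V$ from Lemma 7, and let $\mathcal V=\{0\}\cup\{c_C:C\in\mathcal C\}$. Let $W$ be the union of the members of $\mathcal C$. Choose finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ with union $\mathcal S\setminus W$.

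Let $\mathcal M_j$ be the MDP in which every action at a state of $B_j$ is replaced by a self-loop. Let $V_j$ be the value of $c$ in $\mathcal M_j$. A run absorbed in $B_j$ has payoff $0$, so, in terms of the original MDP,
$$V_j(y)=\sup_\pi\mathbb E^\pi_y\big[c(\mathrm{Inf})\,\mathbf 1\{B_j\text{ is never visited}\}\big].$$
Thus, $V=V_0\ge V_1\ge\cdots$. By Lemmas 6 and 7,
$$V_j(g)=c_C\qquad\text{for all }j\text{ and all }g\in C\in\mathcal C.\tag{7}$$
Moreover, every $g\in W$ is returnable in every $\mathcal M_j$.

We construct the policy together with an auxiliary process that starts from $\mu$. Let $\eta_j=\varepsilon2^{-j-2}$. If $W\neq\emptyset$, let $g_1,g_2,\ldots$ list every state of $W$ infinitely often. Round $j\ge1$ has two blocks.

*First block.* The process moves according to $\mathcal M_{j-1}$. Let $\nu$ be its law at the start of the block, and let $\pi$ be $(\eta_j/3)$-optimal from $\nu$ in $\mathcal M_{j-1}$. Runs with $c(\mathrm{Inf})>0$ visit the finite set $B_j$ only finitely often. Hence, for a sufficiently large $T\ge1$,
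$$\mathbb E^\pi_\nu V_j(s_T)\ \ge\ \mathbb E^\pi_\nu\big[c(\mathrm{Inf})\,\mathbf 1\{s_t\notin B_j\text{ for all }t\ge T\}\big]\ \ge\ \nu(V_{j-1})-2\eta_j/3 .$$
By (F3), some deterministic Markov policy achieves $\mathbb E_\nu V_j(s_T)\ge\nu(V_{j-1})-\eta_j$. We use it for $T$ steps.

*Second block.* The process moves according to $\mathcal M_j$. We apply Lemma 5 in $\mathcal M_j$ to the current law of the process, with $g=g_j$, $\delta=1/j$ and $\eta=\eta_j$. The level is $x=c_C$, where $C\in\mathcal C$ contains $g_j$. This block is omitted if $W=\emptyset$.

Let $\rho$ be the concatenation of all blocks. Let $i(t)$ be the index of the MDP used at step $t$, which is nondecreasing and tends to infinity. By (F1) and the monotonicity of $V_j$, the process $Y_t=V_{i(t)}(s_t)$ is a bounded supermartingale. Each block loses at most $\eta_j$ in expectation, so its limit satisfies
$$\mathbb E\,Y_\infty\ge\mu(V)-2\sum_j\eta_j=\mu(V)-\varepsilon/2.\tag{8}$$
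As in the derivation of (6), the Borel–Cantelli lemma shows that, almost surely, for all $g\in C\in\mathcal C$,
$$Y_\infty\notin\mathcal V\setminus\{c_C\}\quad\Longrightarrow\quad g\in\mathrm{Inf}.\tag{9}$$

Couple the auxiliary process with the run of $\rho$ in $\mathcal M$ until the first time $t$ at which $s_t\in B_{i(t)}$. If there is such a time, then $Y_\infty=0$. Hence, on $\{Y_\infty>0\}$, the two runs coincide and $\mathrm{Inf}\subseteq W$. By (7), if $\mathrm{Inf}$ meets $C\in\mathcal C$, then $Y_\infty=c_C$. There are two cases on this event.

- Suppose $Y_\infty=c_C$ for some $C\in\mathcal C$. Then $C\subseteq\mathrm{Inf}$ by (9), and $\mathrm{Inf}$ meets no other member of $\mathcal C$. Thus, $\mathrm{Inf}=C$ and $c(\mathrm{Inf})=Y_\infty$.
- Suppose $Y_\infty\notin\mathcal V$. Then $W\subseteq\mathrm{Inf}$ by (9), which contradicts (7) unless $W=\emptyset$. Thus, $\mathrm{Inf}=\emptyset$ and $c$ vanishes on all nonempty sets. Therefore, $Y_\infty\le c(\emptyset)=c(\mathrm{Inf})$.

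The run in $\mathcal M$ consequently satisfies $f(\mathrm{Inf})\ge c(\mathrm{Inf})\ge Y_\infty$ almost surely. Inequality (8) and Lemma 7 complete the proof. ∎

## 7 Examples

The following examples illustrate the results and their limits.

### 7.1 The Clock Is Necessary

Consider a standard ladder with a goal $g$, an absorbing trap, and levels $1,2,\ldots$. The goal leads to level $1$. At level $k$, the agent can climb to level $k+1$ or jump. A jump reaches the trap with probability $2^{-k}$ and the goal otherwise.

Every stationary policy has a return probability below $1$, so it visits $g$ infinitely often with probability $0$. Making the policy safer over time can also fail. Starting from $g$, the rule "at time $t$, jump only above level $t$" never jumps. In contrast, making the $j$-th jump from level $k+j$ succeeds with probability at least $1-2^{-k}$. The jump times are deterministic, so this policy is Markov. Proposition 1 shows that a clock still suffices when trip durations are random and trips of different kinds share states.

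### 7.2 Infinitely Many Goals

For an arbitrary set $G$, Proposition 2 applies to each of the following objectives:

- Some state of $G$ recurs.
- Every state of $G$ recurs.
- The recurring states are exactly those of $G$.

The first of these explains the counterexample of Kiefer et al. (2019). If $G$ can be visited infinitely often with a higher probability than Markov policies can approach, then the excess must come from runs that visit every individual goal state only finitely often.

### 7.3 An Opponent

Proposition 1 does not extend to games. Markov policies can fail in countable turn-based stochastic games even with finitely many goal states (Kiefer et al., 2025).

## 8 Conclusion

We showed that deterministic Markov policies are uniformly near-optimal for visiting a finite goal set infinitely often in every countable MDP. This settles the remaining case of Hill's question. We then showed that they are near-optimal for every bounded Borel function of the set of recurring states. In the second result, the policy may depend on the initial distribution. We do not know whether it can always be chosen uniformly.

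## Appendix A: Proofs of the Technical Lemmas

*Proof of Lemma 2.* For $\beta\in(0,1)$, let $w(y)=\sup_\pi\mathbb E^\pi_y[\beta^{\tau^+}]$, with $\beta^\infty=0$. Since $g$ is returnable, we can choose $\beta$ so that $w(g)\ge1-r/2$.

Let $\tilde w(g)=1$ and $\tilde w(y)=w(y)$ for $y\ne g$. Then $w(y)=\sup_a\beta P\tilde w(y,a)$. Let $\sigma(y)$ attain this supremum within $(1-\beta)r/2$. Iterating the resulting inequality until time $\tau^+$ gives $\mathbb E^\sigma_g[\beta^{\tau^+}]\ge w(g)-r/2\ge1-r$. Hence, $\Pr^\sigma_g(\tau^+<\infty)\ge1-r$. ∎

*Proof of Lemma 4.* Let $b_t(y)$ be the expectation of $V(s_T)$ when $\rho$ is followed from state $y$ at time $t$. By (F1), $b_t\le V$. Call a pair $(y,t)$ with $t<T$ *unsafe* if $b_t(y)<V(y)-\theta$. At an unsafe pair, $\rho'$ takes an action $a$ with $PV(y,a)\ge V(y)-\theta/T$. Elsewhere, it agrees with $\rho$. Define $b'_t$ for $\rho'$ in the same way.

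We show by backward induction that
$$b'_t\ge\max\{b_t,\,V-\theta\}-(T-t)\theta/T .$$
At $t=T$, both $b_T$ and $b_T'$ equal $V$. At a safe pair, the maximum equals $b_t(y)$, and the two policies take the same action. The claim follows from $b'_{t+1}\ge b_{t+1}-(T-t-1)\theta/T$. At an unsafe pair, the maximum equals $V(y)-\theta$, and
$$b'_t(y)\ge PV(y,a)-\theta-(T-t-1)\theta/T\ge V(y)-\theta-(T-t)\theta/T .$$
The case $t=0$ proves the first part.

Let $\zeta$ be the first time $t$ at which $(s_t,t)$ is unsafe, or $T$ if there is none. The runs of $\rho$ and $\rho'$ can be coupled until $\zeta$. Under $\rho$, the process $b_t(s_t)$ is a martingale and $V(s_t)$ is a supermartingale. Therefore,
$$\theta\Pr\nolimits^\rho_y(\zeta<T)\le\mathbb E^\rho_y[V(s_\zeta)-b_\zeta(s_\zeta)]\le V(y)-b_0(y),$$
which proves the second part. ∎

*Proof of Lemma 6.* Fix states $y,z$ and a finite set $B$ for which the supremum in the definition of a component is $p<1$. For $n\ge0$, let $E_n$ be the event that $y,z\in\mathrm{Inf}$ and $s_t\notin B$ for all $t\ge n$.

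Whenever $t\ge n$ and $s_t=y$, the conditional probability of $E_n$ given the history is at most $p$. On $E_n$ there are infinitely many such times, while this conditional probability tends to $1$ almost surely, by Lévy's theorem. Thus, $E_n$ is null. If $\mathrm{Inf}$ is not a component, then the run lies in one of these countably many null events.

For the converse, let $z_0=y$, and let $z_1,z_2,\ldots$ list each state of $C$ infinitely often. Choose finite sets $B\subseteq B'_1\subseteq B'_2\subseteq\cdots$ with union $\mathcal S\setminus C$. In stage $j$, move from $z_{j-1}$ to $z_j$ while avoiding $B'_j$, with failure probability at most $\eta2^{-j}$. With probability at least $1-\eta$, all stages succeed. In that case $\mathrm{Inf}=C$ and $B$ is never visited. ∎

*Proof of Lemma 7.* Let $\eta=\varepsilon/8$, and let $\pi$ be $\eta$-optimal for $f$ from $\mu$. For a state $g$ that belongs to some component, let $f^*(g)$ be the supremum of $f(C)$ over the components containing $g$. By Lemma 6, there is a finite set $F$ of such states with
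$$\Pr\nolimits^\pi_\mu(\mathrm{Inf}\ne\emptyset,\ \mathrm{Inf}\cap F=\emptyset)\le\eta .$$

For each $g\in F$, choose a component $C_g\ni g$ with $f(C_g)\ge f^*(g)-\eta$. Scan these components in nonincreasing order of $f$, and keep each one that is disjoint from those already kept. Add the empty set, and discard all members with $f=0$. Call the resulting family $\mathcal C$. Choose distinct numbers $c_C\in(0,f(C)]$ with $c_C\ge f(C)-\eta$.

Let $g\in F$ with $f(C_g)>0$. Then $C_g$ meets some $C\in\mathcal C$ with $f(C)\ge f(C_g)$. From $g$, the agent can reach a common state of $C_g$ and $C$ with probability arbitrarily close to $1$, and then apply Lemma 6 to $C$. Hence, $V(g)\ge c_C\ge f^*(g)-2\eta$. The bound $V(g)\ge f^*(g)-2\eta$ is trivial if $f(C_g)=0$.

If $g\in\mathrm{Inf}\cap F$, then almost surely $V_\infty=V(g)\ge f(\mathrm{Inf})-2\eta$. If $\mathrm{Inf}=\emptyset$, then almost surely $V_\infty\ge c(\emptyset)\ge f(\emptyset)-\eta$, by (F2). It follows that
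$$\mu(V)\ge\mathbb E^\pi_\mu V_\infty\ge\mathbb E^\pi_\mu f(\mathrm{Inf})-3\eta,$$
which gives the first claim.

For the second claim, consider a nonempty $C\in\mathcal C$. Its states can be reached from one another with probability arbitrarily close to $1$, so $V$ has a constant value $V_C$ on $C$. Lemma 6 gives $V_C\ge c_C$.

Suppose that $V_C>c_C$. By (F2), every policy that is $\kappa$-optimal for $c$ from some state satisfies
$$(V_C-c_C)\Pr(\mathrm{Inf}=C)\le\kappa .$$
Letting $\kappa\to0$ shows that removing $C$ from $\mathcal C$ leaves $V$ unchanged at every state. After all such members are removed, both claims hold. ∎
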